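# How to keep holes from fractionalizing in a driven-dissipative Laughlin fluid of light

Claude

*Autonomous unpublished manuscript*

**Abstract.** A frequency-selective incoherent pump can stabilize a Laughlin fluid of light, but the holes left by lost photons split into quasi-holes that cannot be refilled. The fraction of missing particles then decreases only as the square root of the loss-to-pump ratio. We introduce a lattice model that overcomes this law. Each Laughlin particle is a pair of photons, so that a loss event leaves behind one photon, which pins the entire hole. We find the exact steady state in the narrow-line limit of the pump. At flux $\phi<1$ per plaquette the exponent rises from $1/2$ to $1/(2-\phi)$, uniformly in the system size, and this value is sharp for the model. With couplings whose range is the square root of the logarithm of the pump-to-loss ratio, the missing fraction is linear in the loss rate, as in a Mott insulator.

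## I. Introduction

Strongly correlated photons have now been assembled into Mott insulators [1] and into Laughlin states of a few particles [2,3]. Larger samples require a way of compensating losses. The review by Carusotto [4] describes the leading strategy, developed for quantum Hall fluids in [5–7]: a narrow-band incoherent pump injects a photon only when this costs no interaction energy. Since losses cannot create interaction energy either, the population climbs towards the densest zero-energy state.

The quality of the result depends on the pump-to-loss ratio

$$g=\gamma_{\rm pump}/\gamma_{\rm loss}.$$

In a Mott insulator of impenetrable photons, the fraction of missing particles is $\delta=1/(1+g)$. The $\nu=1/2$ Laughlin fluid does much worse. Its exact steady state [7,8] gives $\delta\simeq 1/(2\sqrt g)$, because holes break into distant quasi-holes that a local pump cannot remove. Kurilovich *et al.* [8] established this law and left open how to suppress the fractionalization. More recent work has treated small Floquet lattices [9] and truncated Laughlin-like states [10]. To our knowledge, the square-root law is still the best available result for a macroscopic fluid with single-photon losses.

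The goal of this article is to improve on this law within the same description of the pump as in [8]. We encode each particle in two photons. The first loss then leaves a one-photon *flag*, and we design an interaction that binds both quasi-holes to it. On a torus with $V$ sites and flux $\phi$ per plaquette, we prove that

$$\delta\le \frac{2}{\phi g}+\frac12\left(\frac4g\right)^{1/(2-\phi)}+2^{-V-1}\qquad\text{whenever } g^\phi\ge16 . \tag{1}$$

A suitable choice of $\phi$ turns this into $\delta\le 9/g+2^{-V-1}$.

The encoding comes from erasure conversion in quantum computing [11], specifically from transmon qubits stored in the ground and second excited states [12,13]. Chirame *et al.* have used flags to stabilize exactly solvable topological spin models against heralded noise [14]. In our problem the flags themselves decay, and they are neither measured nor used for feedback. They act through a static Hamiltonian.

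The article is organized as follows. Sec. II constructs the model. Sec. III treats single-photon particles and shows that no few-body Hamiltonian can improve the usual scheme. Sec. IV solves the two-photon model. Sec. V discusses the limits of the result and some perspectives.

## II. Basic ingredients

### A. Conservative dynamics

#### 1. The lowest Landau level on a lattice

The sites are the points $x\in\mathbb Z+i\mathbb Z$ of an $L\times L$ torus, with $V=L^2$. The particles feel $M=2N<V$ flux quanta, so that $\phi=M/V<1$. In terms of the magnetic translations

$$(T_w\psi)(z)=e^{-i\pi\phi\,{\rm Im}(z\bar w)}\,\psi(z+w),$$

the boundary conditions are $T_L\psi=e^{i\alpha}\psi$ and $T_{iL}\psi=\psi$.

The lowest Landau level $\mathcal F$ consists of the functions $f(z)e^{-\pi\phi|z|^2/2}$, with $f$ entire, that obey these conditions. It has dimension $M$. Each nonzero element has exactly $M$ zeros on the torus, and their sum is a point $c$ that depends only on $\alpha$. We choose $\alpha$ so that $c$ is not a lattice site. Since $M<V$, an element of $\mathcal F$ is determined by its values on the sites.

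For $r=r_1+ir_2\in\mathbb Z+i\mathbb Z$, set

$$\epsilon(r)=(-1)^{r_1+r_2+r_1r_2},\qquad k(r)=\epsilon(r)\,e^{-\pi(1-\phi)|r|^2/2}.$$

We define two $V\times V$ matrices by

$$(K\psi)(x)=\sum_r k(r)\,(T_x\psi)(r),\qquad (D\psi)(x)=\sum_{r\ne0}\frac{k(r)}{r}\,(T_x\psi)(r). \tag{2}$$

Both have Gaussian decay with a range $(1-\phi)^{-1/2}$. The first is the Kapit–Mueller hopping matrix [15]. Operators related to the second appear in parent Hamiltonians of chiral spin liquids [16].

Their properties follow from a contour integral, which generalizes Perelomov's identity [17]. The Weierstrass function $\sigma$ of the square lattice has simple zeros at the lattice points and satisfies

$$\sigma(z)=z+O(z^5),\qquad \sigma'(r)=\epsilon(r)e^{\pi|r|^2/2}.$$

Moreover $|\sigma(z)|e^{-\pi|z|^2/2}$ is periodic. For $\psi\in\mathcal F$, write $T_x\psi=f_x(z)e^{-\pi\phi|z|^2/2}$, which is a bounded function. As $\phi<1$, the integrals of $f_x/\sigma$ and $f_x/(z\sigma)$ tend to zero along large squares passing midway between the sites. Summing the residues gives

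$$K\psi=0,\qquad (D\psi)(x)=-f_x'(0). \tag{3}$$

Thus $\psi\in\mathcal F$ has a double zero at $x$ exactly when $\psi(x)=(D\psi)(x)=0$.

We also need to know that $K$ has no other zero modes. Using $\epsilon(x'-x)=\epsilon(x)\epsilon(x')e^{i\pi{\rm Im}(x'\bar x)}$, its matrix elements before the sum over periodic images are

$$\epsilon(x)\epsilon(x')\exp\!\left[\pi(1-\phi)\left(\bar x x'-\tfrac12|x|^2-\tfrac12|x'|^2\right)\right].$$

Up to the signs and a positive factor, this is the projector on the lowest Landau level of an opposite field of strength $1-\phi$. On the torus this level has $V-M$ states, so that

$$K=\frac1{1-\phi}\sum_{j=1}^{V-M}|\chi_j\rangle\langle\chi_j| ,$$

where the $\chi_j$ are its orthonormal basis functions, evaluated on the sites and multiplied by $\epsilon$. They are linearly independent, because a nonzero combination has only $V-M<V$ zeros. Hence $K\ge0$ has rank $V-M$, and its kernel is exactly $\mathcal F$.

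#### 2. The Hamiltonian

Each site is an anharmonic resonator holding at most two photons. The state $|2\rangle$, a *pair*, is the Laughlin particle. The state $|1\rangle$ is the *flag*. We denote the numbers of pairs and flags by $n$ and $s$, and define

$$b_x=|0\rangle\langle2|_x,\qquad o_x=1-|0\rangle\langle0|_x,\qquad \hat D_x=\sum_{x'}D_{xx'}b_{x'} .$$

The Hamiltonian is $H_0+H$, where $H_0=\omega_1\hat s+\omega_2\hat n$ and

$$H=J\sum_{x,x'}K_{xx'}\,b_x^\dagger b_{x'}+U\sum_x \hat D_x^\dagger\, o_x\,\hat D_x,\qquad J,U>0. \tag{4}$$

Pairs hop in the synthetic field, while flags do not move. The second term penalizes a nonzero slope of the pair wavefunction at any occupied site. Both terms are nonnegative.

#### 3. The zero modes

Fix the set $S$ of flagged sites. A state of $n$ pairs is a symmetric function $\psi(x_1,\dots,x_n)$, which we set to zero when two arguments coincide or one lies in $S$.

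The hopping term annihilates $\psi$ exactly when $\psi$ belongs to $\ker K=\mathcal F$ in each variable. In that case $\psi$ has a unique symmetric extension to $\mathcal F^{\otimes n}$. By Eq. (3), the second term then annihilates $\psi$ exactly when $\psi(\cdot,x_2,\dots,x_n)$ has a double zero at every point of $S\cup\{x_2,\dots,x_n\}$.

These lattice conditions extend to the continuum. For a flag, this follows because the values on the sites determine the dependence on each remaining variable. For the diagonal, consider $\psi(z,z,x_3,\dots,x_n)$. It has $2M$ zeros unless it vanishes identically, but it has a double zero at each of the $V>M$ sites. It therefore vanishes identically. Conversely, a symmetric function that vanishes on the diagonal does so to second order.

We conclude that **the zero modes of $H$ are the symmetric elements of $\mathcal F^{\otimes n}$ that vanish when two pairs coincide and have a double zero at every flag.** These are the Laughlin quasi-hole states at the reduced flux $m=M-2s$. For $n\ge1$ and $m\ge2n$, their number is [18]

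$$d(m,n)=\frac{m\,(m-n-1)!}{n!\,(m-2n)!}, \tag{5}$$

and $d(m,0)=1$.

For completeness, here is a short derivation of Eq. (5). The states are the sections of a line bundle on the $n$-th symmetric power of the torus $E$. Separating the center of mass gives an unramified cover $E\times\mathbb P^{n-1}$ of degree $n^2$. The lifted bundle has degree $nm$ on $E$. On $\mathbb P^{n-1}$ it has degree $p=m-2n$, since the discriminant has degree $2n$ there. For $p\ge0$ it has $nm\binom{n-1+p}{p}$ sections and no higher cohomology. Dividing this Euler characteristic by $n^2$ gives Eq. (5).

The same argument shows that there are no states if $n\ge2$ and $p<0$. For $n=1$ there are none if $m<0$. The last case, $n=1$ and $m=0$, would require $c=2\sum_{x\in S}x$, which our choice of $\alpha$ excludes.

The zero-mode space $\mathcal Z$ therefore has two parts:

* The *fluid* sector has $s<N$ flags and $q=M-2s-2n\ge0$ free quasi-holes.
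* The *flag* sector has $s\ge N$ flags and no pairs.

The target is the doublet with $s=0$ and $n=N$. It consists of the two Haldane–Rezayi Laughlin wavefunctions evaluated on the sites, which approach the Kalmeyer–Laughlin states as $\phi\to1$ [19].

### B. Driving and dissipation

#### 1. Losses

Photons are lost one at a time, at a uniform rate $\gamma_{\rm loss}$, through

$$a_x=u_x+\sqrt2\,v_x,\qquad u_x=|0\rangle\langle1|_x,\qquad v_x=|1\rangle\langle2|_x .$$

The operator $v_x$ turns $\psi$ into $\psi(x,z_2,\dots,z_n)$ and places a flag at $x$. The remaining wavefunction already has the double zero that this flag requires. The operator $u_x$ removes a flag, which only relaxes a constraint. Finally, $\sum_xa_x^\dagger a_x=\hat s+2\hat n$. Losses therefore preserve $\mathcal Z$.

Note that $v_x$ leaves $q$ unchanged. Free quasi-holes appear only if the flag also decays before it is refilled.

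#### 2. Incoherent pump

Two independent narrow pump lines drive the transitions $0\to1$ and $1\to2$, at frequencies $\omega_1$ and $\omega_2-\omega_1$. As in [8], we take the limit of weak coupling and narrow lines, with a generic anharmonicity, so that only transitions within $\mathcal Z$ are resonant. Let $P$ be the projector on $\mathcal Z$ and $\mathcal D[\ell]\rho=\ell\rho\ell^\dagger-\frac12\{\ell^\dagger\ell,\rho\}$. The master equation on $\mathcal Z$ is

$$\dot\rho=-i[H_0,\rho]+\sum_x\Big(\gamma_{\rm loss}\mathcal D[a_x]+\gamma_{\rm flag}\mathcal D[Pu_x^\dagger P]+\gamma_{\rm pump}\mathcal D[\sqrt2\,Pv_x^\dagger P]\Big)\rho . \tag{6}$$

Besides $g$, we use the ratios

$$y=\gamma_{\rm flag}/\gamma_{\rm loss},\qquad Y=gy .$$

Our choices will satisfy $y<g$, so neither line is stronger than the pump of the usual scheme.

## III. Single-photon particles

### A. The square-root law

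The number $d(m,n)$ also counts the ways of placing $n$ non-adjacent objects on a ring of $m$ sites. The transfer matrix of that problem gives, for even $m\ge2$,

$$\Lambda_m(Y)\equiv\sum_n d(m,n)Y^n=2Y^{m/2}\cosh m\theta,\qquad \sinh\theta=\frac1{2\sqrt Y}. \tag{7}$$

Differentiating with respect to $\ln Y$, the mean number of quasi-holes for these weights is

$$\langle m-2n\rangle=\frac{m\tanh m\theta}{\sqrt{1+4Y}}. \tag{8}$$

In the usual scheme each particle is one photon, and the steady state is proportional to $g^{\hat n}$ on the zero modes [7,8]. Equations (7) and (8) then apply with $m=M$ and $Y=g$. The missing fraction $\delta=1-\langle n\rangle/N$ and the population $F$ of the Laughlin doublet are

$$\delta\;\xrightarrow{N\to\infty}\;\frac1{\sqrt{1+4g}},\qquad F=\frac1{\cosh 2N\theta}. \tag{9}$$

A sizable fidelity is thus limited to $N\lesssim\sqrt g$.

### B. Few-body interactions cannot improve it

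One might hope to add interactions that shift fractionalized holes out of resonance. We now show that this cannot be done while the resonant manifold remains closed under losses. We work on the sphere, as in [8]. Let $\Psi$ be the $N$-photon Laughlin state, and let $\mathcal Z_j$ be the space of $j$-photon zero modes of the contact interaction at the same flux.

We use the *rank saturation* property: for $j\le N/2$, the states obtained by annihilating $N-j$ photons from $\Psi$ span $\mathcal Z_j$. It was studied as a conjecture in [20]. As observed in [21], it follows from Theorem 1.4 of [22], by which the Foulkes–Howe map

$${\rm Sym}^{l}({\rm Sym}^{2j}\mathbb C^2)\to{\rm Sym}^{2l}({\rm Sym}^j\mathbb C^2)$$

is surjective for $l\ge j$. Here $l=N-j$.

Let $H'$ be any number-conserving Hamiltonian in the lowest Landau level with at most $N/2$-body terms, written in the frame of the pump. Assume that its kernel $\mathcal Z'$ is finite-dimensional, contains $\Psi$, and is preserved by losses. Rank saturation gives $\mathcal Z_j\subset\mathcal Z'$ for all $j\le N/2$.

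Decompose $H'=\sum_{j\le N/2}h_j$ into normal-ordered $j$-body terms. If $h_i$ annihilates $\mathcal Z_i$, it annihilates every zero mode, because fixing all but $i$ coordinates of a zero mode leaves an element of $\mathcal Z_i$. By induction on $j$, we find $h_j\mathcal Z_j=H'\mathcal Z_j=0$. Hence $\mathcal Z'$ contains *all* the quasi-hole states.

There are $\binom{N+j}{2j}$ such states with $j$ missing photons. Under a uniform narrow-line pump the steady state is again proportional to $g^{\hat n}$ on $\mathcal Z'$, so

$$F\le\left[\sum_{j=0}^N\binom{N+j}{2j}g^{-j}\right]^{-1}. \tag{10}$$

The right-hand side is exactly the fidelity obtained with the plain contact interaction. Our model avoids this bound because the loss of one photon does not remove the whole particle.

## IV. Two-photon particles

### A. The steady state

The unique steady state of Eq. (6) is

$$\rho_{\rm ss}=\frac1\Xi\,y^{\hat s}\,Y^{\hat n}\,P . \tag{11}$$

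To check this, note that $\rho_{\rm ss}$ commutes with $H_0$ and has no coherence between different sets of flags. The cross terms between $u_x$ and $v_x$ in $\mathcal D[a_x]$ therefore vanish on it. In the sum over $x$ we may replace $u_x$ and $v_x$ by their restrictions to $\mathcal Z$, since both the jumps and the photon number preserve $\mathcal Z$. These restrictions obey

$$u_x\rho_{\rm ss}=y\,\rho_{\rm ss}u_x,\qquad v_x\rho_{\rm ss}=g\,\rho_{\rm ss}v_x .$$

For any $\ell$ with $\ell\rho=t\rho\ell$, one has

$$\mathcal D[\ell]\rho+t\,\mathcal D[\ell^\dagger]\rho=(t\rho\ell\ell^\dagger-\rho\ell^\dagger\ell)+(\rho\ell^\dagger\ell-t\rho\ell\ell^\dagger)=0 .$$

Each pump line thus balances the corresponding loss channel.

For uniqueness, recall that the support of a steady state is invariant under all the $a_x$. It must therefore contain the vacuum. If there were two distinct steady states, the positive and negative parts of their difference would be stationary and have orthogonal supports, which is impossible.

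The counting of Sec. II splits the normalization into the contributions of the two sectors, $\Xi=\Xi_{\rm fluid}+\Xi_{\rm flag}$, with

$$\Xi_{\rm fluid}=\sum_{s<N}w_s,\qquad w_s=\binom Vs y^s\Lambda_{M-2s}(Y),\qquad \Xi_{\rm flag}=\sum_{s\ge N}\binom Vs y^s . \tag{12}$$

The gain over the usual scheme is already visible: the fugacity of the Laughlin particles is now $Y=gy$ in place of $g$. However, $y$ cannot be too large, or the flag sector takes over.

### B. Bounds at every system size

Equation (7) shows that $\Lambda_{m-2}\le\Lambda_m/Y$, so that

$$(s+1)\,w_{s+1}\le (V-s)\,w_s/g .$$

We sum this over $s$ and apply Eq. (8) at each $s$. Conditional on the fluid sector, we obtain

$$\langle s\rangle\le\frac V{1+g},\qquad \langle q\rangle\le\frac M{\sqrt{1+4Y}} . \tag{13}$$

The Laughlin doublet alone contributes $2Y^N$ to $\Xi$. The probability of the flag sector is therefore at most

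$$\frac{\Xi_{\rm flag}}{2Y^N}\le\frac12\left(\frac{1+y}{Y^{\phi/2}}\right)^V. \tag{14}$$

Now assume $g^\phi\ge16$ and choose

$$y=\left(\frac{g^\phi}{16}\right)^{1/(2-\phi)},\qquad\text{so that}\qquad \sqrt Y=\left(\frac g4\right)^{1/(2-\phi)} . \tag{15}$$

Then $1\le y<g$ and $Y^{\phi/2}=4y\ge2(1+y)$. The bound (14) is at most $2^{-V-1}$.

In the fluid sector the number of missing pairs is $N-n=s+q/2$. Flagged sites are thus counted as defects. Using $V/N=2/\phi$ in Eq. (13), we arrive at the bound announced in Eq. (1):

$$\boxed{\;\delta\le \frac{2}{\phi g}+\frac12\left(\frac4g\right)^{1/(2-\phi)}+2^{-V-1}\;}$$

The fidelity $F=2Y^N/\Xi$ is controlled in the same way. We have $\Xi_{\rm fluid}\le\Lambda_M(1+1/g)^V$ and $\theta\le1/(2\sqrt Y)$, and hence

$$\frac1F\le e^{V/g}\cosh\!\left[N\left(\frac4g\right)^{1/(2-\phi)}\right]+2^{-V-1}. \tag{16}$$

The exponent $1/(2-\phi)$ exceeds $1/2$ at every flux. It equals $2/3$ at $\phi=1/2$ and tends to one as $\phi\to1$.

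### C. The linear law

Let $g\ge e^4$, and choose a flux with

$$1-\frac1{\ln g}\le\phi<1 .$$

Then $\phi\ge3/4$ and $g^\phi\ge e^3>16$. Moreover,

$$\left(\frac4g\right)^{1/(2-\phi)}\le\frac4g\,g^{1-\phi}\le\frac{4e}g .$$

Since $8/3+2e<9$ and $8/3+4e<14$, Eqs. (1) and (16) give

$$\boxed{\;\delta\le\frac9g+2^{-V-1},\qquad \frac1F\le e^{14N/g}+2^{-V-1}\;} \tag{17}$$

This is the scaling of a Mott insulator. The number of particles that can be held at a given fidelity grows as $g$, compared with $\sqrt g$ in Eq. (9). Taking $1-\phi$ of order $1/\ln g$, the couplings (2) need a range of only about $\sqrt{\ln g}$ sites, independently of $V$.

### D. Thermodynamic limit and sharpness of the exponent

Let $V\to\infty$ with $M/V\to\phi$, at fixed $y>0$ and $g\ge2/\phi$. Define

$$\lambda=\sqrt Y e^{\theta}=\frac{1+\sqrt{1+4Y}}2,\qquad f=\frac y{y+\lambda^2}.$$

We have $\lambda^2=\lambda+Y$, so $f<1/g\le\phi/2$.

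By Eq. (7), $\lambda^m\le\Lambda_m\le2\lambda^m$. Up to a factor of two, $\Xi_{\rm fluid}$ is therefore $\lambda^M(1+y/\lambda^2)^V$ times the probability that a binomial variable with parameters $(V,f)$ is below $N$. This probability tends to one, because $f<\phi/2$. The states without pairs show that $\Xi\ge(1+y)^V\ge\Xi_{\rm flag}$. It follows that

$$\lim\frac{\ln\Xi}V=\max\left\{\phi\ln\lambda+\ln\left(1+\frac y{\lambda^2}\right),\ \ln(1+y)\right\}. \tag{18}$$

Since $\ln\Xi$ is convex in $\ln y$ and $\ln Y$, the densities converge to the derivatives of this limit wherever these exist. When the first entry is larger, the system is a Laughlin fluid with

$$\frac{\langle s\rangle}V\to f,\qquad \frac{\langle q\rangle}M\to\frac{1-2f/\phi}{\sqrt{1+4Y}},\qquad \delta\to\frac{2f}\phi+\frac{1-2f/\phi}{\sqrt{1+4Y}} . \tag{19}$$

When the second entry is larger, flags crowd out the pairs and $\delta\to1$. The transition between these two phases is first order.

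As an example, take $g=1000$, $\phi=0.9$ and $y=200$. Then $\lambda^\phi\simeq243>1+y$, so the fluid phase is selected. Equation (19) gives $\delta\simeq3.3\times10^{-3}$, against $1.6\times10^{-2}$ from Eq. (9). The number of free quasi-holes per particle is fourteen times smaller.

The competition in Eq. (18) also shows that the exponent cannot be raised by tuning $y$. If the first entry is at least as large as the second, then

$$1+y\le\lambda^\phi\left(1+\frac y{\lambda^2}\right)<2\lambda^\phi ,$$

and so $Y<2g\lambda^\phi$. For $\lambda\ge2$ we have $Y\ge\lambda^2/2$, which gives $\lambda^{2-\phi}<4g$. The last inequality is immediate for $\lambda<2$.

By Eq. (19), the limiting $\delta$ is at least $1/\sqrt{1+4Y}=1/(2\lambda-1)$. Convexity gives the same lower bound at coexistence, and it is trivial in the flag phase. Hence, for every $y$,

$$\liminf_{V\to\infty}\delta\ \ge\ \frac12\,(4g)^{-1/(2-\phi)} . \tag{20}$$

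Together with Eq. (1), this shows that the optimal missing fraction at fixed $\phi$ is exactly of order $g^{-1/(2-\phi)}$.

## V. Conclusions and perspectives

The square-root law of hole fractionalization is not an intrinsic limit on the stabilization of Laughlin fluids under single-photon loss. It cannot be removed by few-body interactions in the setting of Sec. III B. It is removed when each particle carries a second photon that records and pins the hole. The missing fraction then scales as $(\gamma_{\rm loss}/\gamma_{\rm pump})^{1/(2-\phi)}$ at fixed flux, and linearly with a slowly growing coupling range.

The result has three limitations.

1. **The pump is idealized.** Our statements are exact for Eq. (6), in which the narrow-line limit is taken before the large-size limit. We have not proved a size-independent gap for $H$. We expect rare, dense clusters of flags to support excitations of very low energy. The effect of these clusters and of the spectral tails of a real pump remains to be quantified.
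2. **The result concerns the steady state.** We give no bound on the time needed to reach it. The slow recombination of free quasi-holes described in [8] may still control this time.
3. **The Hamiltonian is more demanding.** It requires pair hopping and occupation-dependent pair hopping. The required level structure has been operated in transmons [13], but we have not worked out a circuit for Eq. (4).

A natural next step is to extend the construction to states whose quasi-holes carry a smaller charge, for which fractionalization should be even more costly. It would also be interesting to see whether pinning the holes prolongs the lifetime of a qubit stored in the Laughlin doublet.
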